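\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\UM}{\mathbb{U}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Om}{\Omega}
\newcommand{\cK}{\cc_{\mathcal K}}
\newcommand{\cO}{\cc_{\Om}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Halt}{\emptyset'}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uhr}[1]{\!\upharpoonright_{#1}}

\begin{document}

\title{Cost functions without the golden run}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nies proved that a set is $K$-trivial if and only if it obeys every additive cost function. His proof rests on the golden run method. We give a short direct proof, based on a single Solovay test and the fact that a binary tree with $m$ leaves has $m-1$ branching nodes. We also prove his cost function basis theorem without a tree of strategies, and deduce his dual existence theorem from it.
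\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A set $A\subseteq\NN$ is $K$-trivial if $K(A\uhr n)\le K(n)+O(1)$, where $K$ is prefix-free complexity. These sets turn out to be the ones that can be approximated with few changes, in a suitable sense. This description was reached in three steps.

\begin{itemize}
\item[(a)] Downey, Hirschfeldt, Nies and Stephan \cite{DHNS} built an incomputable, computably enumerable (c.e.) $K$-trivial set. They put a price $\cK(x,s)$ on changing $A(x)$ at stage $s$, and kept the total price finite.
\item[(b)] Nies \cite{Nies:AM} showed that every $K$-trivial set has an approximation whose total $\cK$-price is finite.
\item[(c)] Nies \cite{Nies:ICM}, \cite[Thm.\ 4.3]{Nies:calculus} replaced $\cK$ by the class of additive cost functions, whose definition does not mention complexity at all.
\end{itemize}

The hard step is (b). It uses the \emph{golden run} method, in which procedures call each other to a depth determined by the $K$-triviality constant, runs are cancelled when the approximation changes, and the weight lost in cancelled runs must be kept under control \cite[Sections 5.4, 5.5]{Nies:book}. In \cite{Nies:calculus}, step (c) is derived from (b) and a criterion for implication between cost functions. Our main purpose is to prove (b) and (c) together by an elementary argument.

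\subsection{Background on cost functions}
We use the framework of \cite{Nies:calculus}. A \emph{computable approximation} of $A$ is a computable sequence $\seq{A_s}$ of finite sets converging pointwise to $A$.

\begin{deff}
A \emph{cost function} is a computable map $\cc$ from $\NN\times\NN$ to the non-negative rationals. Let $\seq{A_s}$ be a computable approximation. If $A_{s-1}(x)\neq A_s(x)$ for some $x<s$, then the least such $x$ is \emph{charged} at stage $s$, and the charge is $\cc(x,s)$. A set $A$ \emph{obeys} $\cc$ if the sum of all charges is finite for some computable approximation of $A$.
\end{deff}

\begin{deff}
A cost function $\cc$ is \emph{additive} if it vanishes at $(x,s)$ for $x\ge s$, and $\cc(x,y)+\cc(y,z)=\cc(x,z)$ whenever $x<y<z$. As in \cite[Section 4]{Nies:calculus}, it is understood that $\sup_s\cc(0,s)<\infty$.
\end{deff}

In \cite{Nies:calculus} the values $\cc(x,x)$ are left free. This makes no difference, because they are never charged. The two cost functions of particular interest are given, for $x\le s$, by
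\[
\cO(x,s)=\Om_s-\Om_x \qquad\text{and}\qquad \cK(x,s)=\sum_{x<w\le s}2^{-K_s(w)}.
\]
Here $\Om_s$ and $K_s$ are the stage $s$ approximations to Chaitin's $\Om$ and to $K$. The first one is additive.

\subsection{Overview of the results}
In Section~\ref{s:additive} we prove the characterization of $K$-triviality by additive cost functions, which we regard as the main theorem of \cite{Nies:calculus}. The proof assumes only the Kraft--Chaitin theorem and the Martin-L\"of randomness of $\Om$. It has no procedures and no cancellation, and the $K$-triviality constant only serves to make one sum finite.

As far as we know, all earlier proofs of the full theorem depend on the golden run. The closest work that avoids it is the following. The case of c.e.\ sets can be treated directly; see \cite{BGKNT} and the discussion in \cite{BDGKMNT}. Bienvenu, Downey, Nies and Merkle \cite{BDNM} used Solovay functions to put each $K$-trivial set Turing below a c.e.\ $K$-trivial set. These results lead to a proof without the golden run that $K$-trivial sets are low for $K$ \cite{BDGKMNT}. However, they do not supply an approximation of finite cost for the given set. Such an approximation yields a \emph{truth-table} reduction to a c.e.\ $K$-trivial set, for which \cite[Section 1.1]{Nies:calculus} reports that only the original proof was known.

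We borrow three ideas. Studying a $K$-trivial set through a computable upper bound for $K$, which places it on a c.e.\ tree, comes from \cite{BDNM}. Tests made of intervals to the right of the approximations to a left-c.e.\ real were used by Ku\v cera and Slaman \cite{KS}, and by H\"olzl, Kr\"aling and Merkle \cite{HKM}. Speeding up an approximation in order to lower its cost is the look-ahead technique of \cite[Section 3]{Nies:calculus}. The new step is to index the test by the branching nodes of the tree.

The last two sections, which are independent of Section~\ref{s:additive}, treat the two existence theorems of \cite{Nies:calculus}. In Section~\ref{s:basis} we replace the $\emptyset''$ tree construction for the basis theorem \cite[Thm.\ 6.1]{Nies:calculus} by a construction with oracle $\Halt$ and no injury. In Section~\ref{s:dual} we obtain the dual existence theorem \cite[Thm.\ 7.2]{Nies:calculus} as a consequence. The implication criterion \cite[Thm.\ 3.4]{Nies:calculus} is neither used nor reproved.

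\section{Basics}

We identify strings with numbers in the usual way. Let $\UM$ be the universal prefix-free machine. Let $\UM_s$ be its finite part at stage $s$, with the usual convention that all outputs of $\UM_s$ are less than $s$. Then $K_s(w)$ is the length of a shortest $\UM_s$-description of $w$, or $\infty$ if there is none, and
\[
\Om_s=\sum_{p\in\operatorname{dom}\UM_s}2^{-|p|},\qquad \Om=\lim_s\Om_s.
\]
We have $\sum_y2^{-K(y)}\le\Om\le1$, and $\Om_s<\Om$ for each $s$. The following two textbook facts can be found in \cite[Sections 2.2, 3.2]{Nies:book}.

\begin{fact}[Kraft--Chaitin theorem]\label{f:KC}
Let $L$ be a c.e.\ set of pairs $\seq{r,y}$ whose weight $\sum_{\seq{r,y}\in L}2^{-r}$ is finite. Then $K(y)\le r+O(1)$ for $\seq{r,y}\in L$.
\end{fact}

In particular, if $\seq{a_w}$ is a computable summable sequence of non-negative rationals, then $a_w=O(2^{-K(w)})$. To see this, for each $w$ with $a_w>0$ put $\seq{r,w}$ into $L$, where $r\in\NN$ is least such that $2^{-r}\le a_w$.

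A \emph{Solovay test} is a uniformly c.e.\ family of open sets of reals whose Lebesgue measures have a finite sum.

\begin{fact}[Chaitin, Solovay]\label{f:random}
The real $\Om$ is Martin-L\"of random. Equivalently, it lies in only finitely many members of each Solovay test.
\end{fact}

\section{Additive cost functions}\label{s:additive}

\begin{thm}[Nies \cite{Nies:AM,Nies:calculus}]\label{thm:main}
For a set $A$, the following are equivalent.
\begin{itemize}
\item[(i)] $A$ is $K$-trivial.
\item[(ii)] $A$ obeys all additive cost functions.
\item[(iii)] $A$ obeys $\cO$.
\item[(iv)] $A$ obeys $\cK$.
\end{itemize}
\end{thm}

The substance is the implication (i)$\to$(ii). The idea is that $A$ lies on a c.e.\ tree of finite total weight. For each fork in the tree, we bet that $\Om$ will increase by less than twice the weight of the shorter branch. Almost all these bets lose, because $\Om$ is random. So if a string on the tree is a wrong guess about $A$, then the increase of $\Om$ that is still to come covers the cost of correcting it. We make the correction once half of this amount has appeared.

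\subsection{From $K$-triviality to obedience}

\begin{proof}[Proof of \textup{(i)$\to$(ii)}]
Let $A$ be $K$-trivial and let $\cc$ be additive. Replacing $\cc$ by $\cc+\cO$ only increases the charges, so we may assume that $\cc\ge\cO$. For $w\ge1$ let $a_w=\cc(w-1,w)$. Thus $\cc(x,n)=\sum_{x<w\le n}a_w$, and $\sum_wa_w<\infty$.

\smallskip
\noindent\emph{The tree.}
By Fact~\ref{f:KC} and the $K$-triviality of $A$, there is a rational $\varepsilon>0$ such that $A$ is a path on the c.e.\ tree
\[
T=\{\rho\colon\ 2^{-K(\rho\,\uhr w)}\ge\varepsilon a_w\text{ whenever }1\le w\le|\rho|\}.
\]
Let $T_w$ be the set of strings of length $w$ in $T$. Since $\sum_\rho2^{-K(\rho)}\le1$, we have $\sum_wa_w\cdot\#T_w\le1/\varepsilon$.

Say that a string $\sigma$ \emph{splits at level} $w$ if both $\sigma0$ and $\sigma1$ have an extension in $T_w$. Let
\[
\gamma_\sigma=\sum_{w\colon\ \sigma\text{ splits at level }w}a_w .
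\]
The strings that split at level $w$ are the branching nodes of the finite binary tree whose set of leaves is $T_w$. There are $\#T_w-1$ of them. Hence
\begin{equation}\label{eq:count}
\sum_\sigma\gamma_\sigma=\sum_wa_w(\#T_w-1)\le1/\varepsilon.
\end{equation}

\smallskip
\noindent\emph{The test.}
Splitting is a c.e.\ relation, so the reals $\gamma_\sigma$ are uniformly left-c.e. By \eqref{eq:count}, the open intervals $(\Om_{|\sigma|},\ \Om_{|\sigma|}+2\gamma_\sigma)$ form a Solovay test. All their left endpoints are less than $\Om$. So by Fact~\ref{f:random} there is $x_0$ such that
\begin{equation}\label{eq:test}
\Om\ge\Om_{|\sigma|}+2\gamma_\sigma\qquad\text{whenever }|\sigma|\ge x_0.
\end{equation}
Let $\rho_n$ be the first string enumerated into $T_n$ that is comparable with the fixed string $A\uhr{x_0}$. It exists because $A\uhr n\in T_n$, and the sequence $\seq{\rho_n}$ is computable.

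\begin{claim}\label{cl:error}
If $x<n$ is the first position where $\rho_n$ differs from $A$, then $\cc(x,n)\le\Om-\Om_n$.
\end{claim}

\noindent Indeed, $x\ge x_0$. The prefixes of $\rho_n$ and of $A$ show that $\sigma=A\uhr x$ splits at each level $w$ with $x<w\le n$. Thus $\gamma_\sigma\ge\cc(x,n)\ge\Om_n-\Om_x$, and \eqref{eq:test} gives
\[
\Om\ge\Om_x+2\cc(x,n)\ge\Om_n+\cc(x,n).
\]
This proves the claim.

For a fixed $x$, the inequality $\Om_n-\Om_x\le\Om-\Om_n$ fails for all large $n$. So by the claim, $x$ is the first error of only finitely many $\rho_n$. Therefore the $\rho_n$ converge to $A$.

\smallskip
\noindent\emph{The look-ahead.}
Let $n_0=1$. Given $n=n_k$, let $n_{k+1}$ be the least $m>n$ such that
\begin{equation}\label{eq:wait}
\cc(x,n)\le2(\Om_m-\Om_n),
\end{equation}
where $x\le n$ is the length of the longest common prefix of $\rho_n$ and $\rho_m$. Such an $m$ exists. For, when $m$ is large, $\rho_m$ extends $A\uhr n$, so either $x=n$ or $x$ is the first error of $\rho_n$. In both cases the left side of \eqref{eq:wait} is at most $\Om-\Om_n$. The right side tends to twice this positive number.

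Let $A_k=\{y<n_k\colon\rho_{n_k}(y)=1\}$. Then $\seq{A_k}$ is a computable approximation of $A$. Suppose $x$ is charged at stage $k+1$. Since $x<k+1\le n_k$, the number $x$ is the length of the longest common prefix of $\rho_{n_k}$ and $\rho_{n_{k+1}}$. So the charge is
\[
\cc(x,k+1)\le\cc(x,n_k)\le2(\Om_{n_{k+1}}-\Om_{n_k}).
\]
Summing over $k$, the total is at most $2\Om$.
\end{proof}

\subsection{From obedience to $K$-triviality}
The other implications are routine, and we include the known arguments for completeness. The last one goes back to \cite{DHNS}.

\begin{proof}[Proof of \textup{(ii)$\to$(iii)$\to$(iv)$\to$(i)}]
The first implication holds because $\cO$ is additive. For the second, note that a $\UM_s$-description of a number $w>x$ is not in the domain of $\UM_x$. Hence $\cK(x,s)\le\Om_s-\Om_x$ for $x\le s$.

For the third, let $\seq{A_s}$ be a computable approximation of $A$ with finite total $\cK$-charge. Consider the c.e.\ set
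\[
L=\{\seq{K_s(w),A_s\uhr w}\colon\ K_s(w)<\infty\}.
\]
Assign each pair to the first stage $s$ at which it arises; note that $w<s$. The pairs with $K_s(w)<K_{s-1}(w)$ have total weight at most $\sum_w\sum_{r\ge K(w)}2^{-r}\le2$. For any other pair we have $A_s\uhr w\neq A_{s-1}\uhr w$, so the number $x$ charged at stage $s$ is less than $w$. The pairs of this kind at stage $s$ therefore have weight at most the charge $\cK(x,s)$. Thus $L$ has finite weight. Since $L$ contains $\seq{K(w),A\uhr w}$ for each $w$, Fact~\ref{f:KC} shows that $A$ is $K$-trivial.
\end{proof}

\begin{remark}
We did not assume that $A$ is $\Delta^0_2$, so the proof includes Chaitin's theorem that $K$-trivial sets are $\Delta^0_2$. By the usual change set argument \cite[Section 2.4]{Nies:calculus}, it also shows without the golden run that each $K$-trivial set is truth-table below a c.e.\ $K$-trivial set. We make no claim about the stronger Main Lemma \cite[5.5.1]{Nies:book}, where the costs may depend on the oracle $A$.
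\end{remark}

\section{A basis theorem for $\Pi^0_1$ classes}\label{s:basis}

We say that $\cc$ has the \emph{limit condition} if $\lim_x\sup_s\cc(x,s)=0$. This agrees with the definition in \cite{Nies:calculus} when $\cc$ is nondecreasing in $s$, as it is in both theorems that we now reprove.

Nies \cite[Thm.\ 6.1]{Nies:calculus} proved the following for monotonic $\cc$, with a $\Delta^0_2$ set $Y$. The case of a Martin-L\"of random $Y$ is due to Greenberg, Hirschfeldt and Nies \cite[Thm.\ 2.6]{GHN}.

\begin{thm}\label{thm:basis}
Suppose the cost function $\cc$ has the limit condition. Then each nonempty $\Pi^0_1$ class $\PP\subseteq2^\omega$ has a low member $Y$ such that all c.e.\ sets $A\le_TY$ obey $\cc$.
\end{thm}

We force with $\Pi^0_1$ classes as in the low basis theorem of Jockusch and Soare \cite{JS}. As in \cite{Nies:calculus}, a class on which we cannot diagonalize certifies a part of $A$. The additional idea is to give the class with index $p$ a budget of $2^{-p}$. We move to that class only when everything more expensive has been certified.

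\begin{proof}
Let $\PP_p$ be the $\Pi^0_1$ class with index $p$. The oracle $\Halt$ decides whether $\PP_p$ is empty. It also computes an increasing function $f$ such that
\[
\cc(x,s)\le2^{-p}\qquad\text{for all }x\ge f(p)\text{ and all }s.
\]
List effectively all pairs $\seq{B_e,\Psi_e}$ of a c.e.\ set and a Turing functional, and let
\[
\QQ_{e,x}=\{X\colon\ \Psi_e^X(x)\text{ diverges or differs from }B_e(x)\}.
\]
Using $\Halt$ and padding, we compute an index $q(p,e,x)>p$ for $\PP_p\cap\QQ_{e,x}$.

\smallskip
\noindent\emph{Construction relative to $\Halt$.}
Let $p_0$ be an index for $\PP$. At step $n$, call a pair $\seq{e,x}$ \emph{available} if $e$ has not yet acted and $\PP_{p_n}\cap\QQ_{e,x}\neq\emptyset$. Search for an available pair $\seq{e,x}$ such that
\begin{center}
no pair $\seq{i,y}$ with $i<e$ and $y<f(q(p_n,e,x))$ is available.
\end{center}
Let $p_{n+1}=q(p_n,e,x)$, and say that $e$ \emph{acts}.

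\smallskip
\noindent\emph{Verification.}
Some pair is available, because infinitely many $\Psi_e$ are nowhere defined. An available pair with least first component passes the test, so the search ends. By compactness there is $Y\in\bigcap_n\PP_{p_n}$.

If $i$ acts, then $\Psi_i^Y\neq B_i$. Suppose $i$ never acts. No number acts twice, so at almost every step the number that acts exceeds $i$. Thus, for almost all $n$,
\begin{equation}\label{eq:cert}
\Psi_i^X(y)=B_i(y)\qquad\text{for all }X\in\PP_{p_n}\text{ and }y<f(p_{n+1}).
\end{equation}

\begin{claim}
$Y'\le_T\Halt$.
\end{claim}

\noindent Given $k$, compute $i$ such that $B_i=\emptyset$, and $\Psi_i^X$ is constantly $0$ if $k\in X'$ and nowhere defined otherwise. With the help of $\Halt$, search for a step $n$ at which $i$ acts or $\PP_{p_n}\cap\QQ_{i,0}=\emptyset$. There is one by \eqref{eq:cert}. In the first case $k\notin Y'$, and in the second $k\in Y'$.

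\begin{claim}
If $A=B_i=\Psi_i^Y$, then $A$ obeys $\cc$.
\end{claim}

\noindent By compactness, the sets
\[
V_p=\{x\colon\ \Psi_i^X(x)=0\text{ for all }X\in\PP_p\}
\]
are uniformly c.e. Since $Y\in\PP_{p_n}$, each $V_{p_n}$ is disjoint from $A$. The number $i$ never acts, so \eqref{eq:cert} holds for all $n$ from some $N$ on. Let $x_0=f(p_N)$. Given $x\ge x_0$ outside $A$, take $n\ge N$ with $f(p_n)\le x<f(p_{n+1})$. Then $p=p_n$ satisfies
\[
x\in V_p,\qquad V_p\cap A=\emptyset,\qquad\sup\nolimits_s\cc(x,s)\le2^{-p}.
\]
Fix computable enumerations of $A$ and of the $V_p$. We compute stages $t_0<t_1<\cdots$ such that for each $x\in[x_0,k]$ outside $A_{t_k}$ there is $p\le t_k$ with
\begin{equation}\label{eq:budget}
x\in V_{p,t_k},\qquad V_{p,t_k}\cap A_{t_k}=\emptyset,\qquad\cc(x,k+1)\le2^{-p}.
\end{equation}
By the above, every sufficiently large stage can serve as $t_k$.

Consider the enumeration $\seq{A_{t_k}}_{k\in\NN}$. If $x\ge x_0$ is charged at stage $k+1$, assign the charge to a $p$ as in \eqref{eq:budget}. For every $l>k$ we have $x\in V_{p,t_l}\cap A_{t_l}$, so no later charge is assigned to $p$. These charges therefore add up to at most $\sum_p2^{-p}=2$. Each $x<x_0$ is charged at most once, so the total is finite.
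\end{proof}

\section{The dual existence theorem}\label{s:dual}

A \emph{total cost functional} is a Turing functional $\cc$ such that $\cc^Z$ is a cost function relative to $Z$, for every oracle $Z$.

\begin{thm}[{Nies \cite[Thm.\ 7.2]{Nies:calculus}}]
Let $\cc$ be a total cost functional such that each $\cc^Z$ has the limit condition. Then there are a c.e.\ set $D<_T\Halt$ and a $D$-computable enumeration of $\Halt$ with finite total $\cc^D$-charge.
\end{thm}

We use the pseudo-jump inversion theorem of Jockusch and Shore \cite{JSh}: for each c.e.\ operator $Z\mapsto S^Z$ there is a c.e.\ set $D$ with $S^D\oplus D\equiv_T\Halt$. Nies mentions this theorem before giving a direct construction. Applied to the usual cost function construction, it yields an approximation of finite cost for $S^D$, rather than for $\Halt$. Theorem~\ref{thm:basis} closes this gap, because its conclusion covers a whole lower cone.

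\begin{proof}
Relativize the proof of Theorem~\ref{thm:basis} to $Z$, for the cost function $\cc^Z$ and the class of all $X\in2^\omega$ such that $X(j)\neq\Phi^Z_j(j)$ whenever the latter converges. We obtain a member $Y=Y^Z$ of this class such that each $Z$-c.e.\ set $A\le_TY\oplus Z$ has a $Z$-computable enumeration with finite total $\cc^Z$-charge. The construction computes $Y$ uniformly from $Z'$. So by the limit lemma, $Y$ has an approximation $\seq{Y_s}$ that is uniformly computable from $Z$.

Next we run Ku\v cera's construction \cite{Kucera} of a simple set below $Y$. We spell it out to show that it is uniform in $Z$. Let $g$ be a computable function such that $\Phi^Z_{g(e)}(j)$ searches for the least $s$, and then the least $x$, with
\[
2e<x<s,\qquad x\in W^Z_{e,s},\qquad Y_x(j)=Y_{x+1}(j)=\dots=Y_s(j),
\]
and outputs $Y_s(j)$. Let $S^Z$ consist of the numbers $x$ found by the computations $\Phi^Z_{g(e)}(g(e))$, for $e\in\NN$. This set is uniformly c.e.\ in $Z$, is coinfinite, and meets each infinite $W^Z_e$. So $S^Z\not\le_TZ$.

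To decide from $Y\oplus Z$ whether $x\in S^Z$, find $t>x$ such that $Y_t(g(e))=Y(g(e))$ for all $e<x$. If the $e$-th search found $x$ together with some $s\ge t$, then $e<x$ and $\Phi^Z_{g(e)}(g(e))=Y_t(g(e))=Y(g(e))$, contrary to the choice of $Y$. So only the finitely many $e<x$ and $s<t$ need to be checked. Hence $S^Z\le_TY\oplus Z$.

Now take a c.e.\ set $D$ with $S^D\oplus D\equiv_T\Halt$. Since $S^D\not\le_TD$, we have $D<_T\Halt$. The set $\Halt$ is c.e.\ in $D$ and is computable from $Y^D\oplus D$. It therefore has the required enumeration.
\end{proof}

\end{document}
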